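\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{On Weist's bound for the Euler characteristic of Kronecker moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Weist's upper bound for the Euler characteristic of
Kronecker moduli spaces by counting monomials in Chern classes. It needs no
degeneration formula, no torus localization and no enumeration of trees, and it
improves the bound by an exponential factor.
\end{abstract}
\maketitle

\section{Introduction}
\noindent In \cite[Section 3]{wei2}, T.~Weist showed that the moduli space of
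stable representations of the Kronecker quiver with $m\geq 3$ arrows and coprime
dimension vector $(a,b)$ satisfies
\begin{equation}\label{weist}
\chi(M^s_{a,b}(K(m)))\leq\frac{2^{a+b}m^{a+b-1}}{a!\,b!}
\exp\Big(\pi\sqrt{2/3}\,(\sqrt a+\sqrt b)\Big)\,b^{a+1/2}a^{b+1/2}.
\end{equation}
His proof starts from the degeneration formula of \cite{mps}, an alternating sum
over pairs of partitions. The localization theorem of \cite{wei1} turns each
summand into a count of trees. Estimates for spanning trees, multinomial
coefficients and the partition function then lead to \eqref{weist}.

The bound is motivated by a conjecture of M.~Douglas, see \cite[Section 6]{wei1}.
It predicts that $\frac1a\ln\chi(M^s_{a,b}(K(m)))$ tends to a continuous function
of $k$ as $a\to\infty$ and $b/a\to k$. A proof has recently been given in the
preprint \cite{oka}. It rests on a formula for the Euler characteristic in terms
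of coloured gradings of lattice paths; see also \cite{blm}, where formulas of this
type are derived using scattering diagrams. Exponential bounds can be read off
from such formulas, but the work then lies in the formula.

In this paper we estimate the dimension of a cohomology ring directly. Apart from
the existence of the moduli space and its universal family, we only use textbook
facts on Chern classes. These are listed in the second section, where we also
pass to representations with a marked vector. In the third section we find a
spanning set for the cohomology of the resulting variety and count its elements.
This gives
\[\chi(M^s_{a,b}(K(m)))\leq\binom{ma}{b}\frac{(mab)^{a-1}}{a!\,(a-1)!},\]
from which \eqref{weist} follows at once. In fact, the factor $2^{a+b}$ can be
replaced by $e^{\min(a,b)}$, and the factor coming from the partition function
can be dropped.

That Chern classes generate the cohomology of such moduli spaces is well known.
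The argument via the diagonal appears in Ellingsrud--Str\o mme \cite{es} and was
adapted to quivers by King--Walter \cite{kw}. The variant in which a framing makes
the diagonal the zero set of a section is due to Nakajima \cite{nak}. We include
this argument in full as Lemma \ref{gen} and claim no novelty for it. The cube
estimate in the proof of Theorem \ref{bound} is classical as well. Our
contribution is the observation that these, together with the single relation
used in Lemma \ref{span}, are enough to prove \eqref{weist}.

\section{Notation and recollections}
\noindent We work over $\mathbb C$, and $H^*$ denotes singular cohomology with
real coefficients. Throughout, $m\geq3$ and $a,b$ are coprime positive integers.

A representation $X$ of $K(m)$ of dimension $(a,b)$ consists of $m$ linear maps
from an $a$-dimensional space $X_i$ to a $b$-dimensional space $X_j$. It is stable
if $ab'>a'b$ for the dimension $(a',b')$ of every non-zero proper
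subrepresentation. The definition has three standard consequences.
\begin{itemize}
\item[(S1)] A non-zero homomorphism between stable representations of dimension
$(a,b)$ is an isomorphism. Otherwise its image, of dimension $(a',b')$ say, would
give $ab'>a'b$ and its kernel $ab'<a'b$. Subtracting an eigenvalue, we see that
every endomorphism of a stable representation is a scalar.
\item[(S2)] If $X$ is stable, the map $X_i^{\oplus m}\to X_j$ is onto, since there
is no subrepresentation of dimension $(a,b')$ with $b'<b$.
\item[(S3)] Transposing all maps turns a subrepresentation of dimension $(a',b')$
into one of dimension $(b-b',a-a')$ by taking annihilators. Hence it preserves
stability and induces an isomorphism $M^s_{a,b}(K(m))\cong M^s_{b,a}(K(m))$.
\end{itemize}

Besides the Whitney formula and the splitting principle, we use two facts from
intersection theory. For the first see \cite[Proposition 14.1 and Section
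19.1]{ful}, and for the second \cite[Section 23]{bt}.
\begin{itemize}
\item[(C1)] Let $C$ be an algebraic vector bundle of rank $n$ on a smooth
projective variety. If the zero set $Z$ of a section of $C$ is irreducible of
codimension $n$, then $c_n(C)$ is a positive multiple of the class $[Z]$.
\item[(C2)] The cohomology ring of the Grassmannian of $b$-dimensional quotients
of $\mathbb C^r$ has dimension $\binom rb$. It is the quotient of
$\R[x_1,\ldots,x_{r-b},y_1,\ldots,y_b]$, where $\deg x_l=\deg y_l=2l$, by the
homogeneous components of the relation $(1+\sum_lx_l)(1+\sum_ly_l)=1$.
\end{itemize}

All our bounds are trivial if $M:=M^s_{a,b}(K(m))$ is empty, so we assume that it
is not. By \cite[Sections 4 and 5]{kin}, $M$ is a smooth irreducible projective
variety of dimension $mab-a^2-b^2+1$ whose points are the isomorphism classes of
stable representations. It carries a universal family: vector bundles $U_0,V_0$
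of ranks $a,b$ and $m$ maps $U_0\to V_0$ whose fibre at $[X]$ is isomorphic to $X$.

Let $\rho:P\to M$ be the projective bundle of lines in $U_0$. Its fibre is
$\mathbb P^{a-1}$, so
\begin{equation}\label{P}
n:=\dim P=mab-a^2-b^2+a\qquad\text{and}\qquad\chi(P)=a\,\chi(M).
\end{equation}
Put $U=\rho^*U_0\otimes\mathcal O(1)$ and $V=\rho^*V_0\otimes\mathcal O(1)$, and
let $\varphi_1,\ldots,\varphi_m:U\to V$ be the induced maps. Their fibre at
$p\in P$ is a stable representation $X(p)$ in the class $\rho(p)$. The inclusion
$\mathcal O(-1)\subset\rho^*U_0$ defines a nowhere vanishing section $s$ of $U$.
In particular, $c_a(U)=0$. The pairs $(X(p),s(p))$ separate the points of $P$:
\begin{itemize}
\item[(S4)] A homomorphism $X(p)\to X(q)$ sending $s(p)$ to $s(q)$ exists if and
only if $p=q$.
\end{itemize}
Indeed, such a homomorphism is an isomorphism by (S1). So $p$ and $q$ are lines in
the same fibre of $U_0$, and an automorphism of the corresponding representation
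maps one to the other. This automorphism is a scalar, whence $p=q$. For the
converse take the identity.

\section{The upper bound}
\noindent In this section we bound the dimension of $H^*(P)$ and compare the
outcome with \eqref{weist}. We begin with the diagonal argument of
\cite{es,kw,nak}:

\begin{lem}\label{gen}
The algebra $H^*(P)$ is generated by the Chern classes of $U$ and $V$.
\end{lem}
\begin{proof}
Let $A$ be the subalgebra they generate. On $P\times P$ we mark pullbacks along
the projections $\pr_1$ and $\pr_2$ by one and two primes respectively. Consider
the bundle map
\begin{align*}
\delta:\Hom(U',U'')\oplus\Hom(V',V'')&\longrightarrow
\Hom(U',V'')^{\oplus m}\oplus U'',\\
(f,g)&\longmapsto\big((g\varphi_l'-\varphi_l''f)_{l=1}^m,\ f(s')\big).
\end{align*}
Its kernel at $(p,q)$ consists of the homomorphisms $X(p)\to X(q)$ which kill
$s(p)\neq0$. By (S1) this kernel is zero. Thus the cokernel $C$ of $\delta$ is a
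vector bundle of rank $mab+a-a^2-b^2=n$. The section of $C$ induced by $(0,s'')$
vanishes at $(p,q)$ if and only if some homomorphism sends $s(p)$ to $s(q)$. By
(S4) its zero set is the diagonal $\Delta$, so by (C1) the class $[\Delta]$ is a
multiple of $c_n(C)$.

By the Whitney formula and the splitting principle, $c_n(C)$ is a polynomial in
the Chern classes of $U',V',U'',V''$. Therefore
$[\Delta]=\sum_r\alpha_r'\beta_r''$ with $\alpha_r,\beta_r\in A$. For every
$\gamma\in H^*(P)$ the projection formula now gives
\[\gamma=\pr_{1*}\big([\Delta]\,\gamma''\big)
=\sum_r\Big(\int_P\beta_r\gamma\Big)\alpha_r\in A.\qedhere\]
\end{proof}

Next we use that $V$ is a quotient of $U^{\oplus m}$:

\begin{lem}\label{span}
There are at most $\binom{ma}{b}$ classes $h_r$ such that $H^*(P)$ is spanned by
the products
\[h_r\cdot c_1(U)^{k_1}\cdots c_{a-1}(U)^{k_{a-1}}
\quad\text{with}\quad\sum_llk_l\leq n.\]
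\end{lem}
\begin{proof}
By (S2) the map $U^{\oplus m}\to V$ is onto, so its kernel $S$ is a vector bundle
of rank $ma-b$. Let $I$ be the ideal generated by $c_1(U),\ldots,c_{a-1}(U)$.
Since $c_a(U)=0$, the total Chern classes satisfy
\[c(S)c(V)=c(U)^m\equiv1\pmod I.\]
By Lemma \ref{gen} the Chern classes of $V$ generate $H^*(P)/I$. So this ring is a
quotient of the ring in (C2) for $\mathbb C^{ma}$, and its dimension is at most
$\binom{ma}{b}$. Choose homogeneous classes $h_r$ which lift a basis.

Any homogeneous class $h$ is a linear combination of the $h_r$ plus a sum
$\sum_lc_l(U)g_l$ in which the $g_l$ have smaller degree than $h$. By induction on
the degree, the products of the $h_r$ with monomials in
$c_1(U),\ldots,c_{a-1}(U)$ span $H^*(P)$. Monomials with $\sum_llk_l>n=\dim P$
are zero.
\end{proof}

Counting these products yields the main estimate:

\begin{thm}\label{bound}
For all coprime $a,b\geq1$ we have
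\[\chi(M^s_{a,b}(K(m)))\leq\binom{ma}{b}\frac{(mab)^{a-1}}{a!\,(a-1)!}.\]
\end{thm}
\begin{proof}
Let $N$ be the number of tuples $(k_1,\ldots,k_{a-1})$ of non-negative integers
with $\sum_llk_l\leq n$. By \eqref{P} we have
\[n+\sum_{l=1}^{a-1}l=mab-b^2-\binom a2\leq mab.\]
Hence the $N$ disjoint unit cubes $\prod_l[k_l,k_l+1)$ lie in the simplex
$\{t\in\R_{\geq0}^{a-1}\mid\sum_llt_l\leq mab\}$. Comparing volumes gives
$N\leq(mab)^{a-1}/((a-1)!)^2$, which also holds for $a=1$, where $N=1$. The claim
follows because, by \eqref{P} and Lemma \ref{span},
\[a\,\chi(M)=\chi(P)\leq\dim H^*(P)\leq\binom{ma}{b}N.\qedhere\]
\end{proof}

\begin{cor}\label{final}
For all coprime $a,b\geq1$ we have
\[\chi(M^s_{a,b}(K(m)))\leq\frac{e^{\min(a,b)}}{\max(a,b)}\cdot
\frac{m^{a+b-1}\,b^aa^b}{a!\,b!}.\]
In particular, Weist's bound \eqref{weist} holds.
\end{cor}
\begin{proof}
By (S3) we may assume that $a\leq b$. Insert $\binom{ma}{b}\leq(ma)^b/b!$ and
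$a^{a-1}/(a-1)!\leq e^a$ into Theorem \ref{bound} to get the first claim. It
implies \eqref{weist} because $e^a\leq4^a\leq2^{a+b}$.
\end{proof}

Finally, we record what this means for the growth rate in Douglas' conjecture:

\begin{cor}\label{growth}
Along any sequence of coprime pairs $(a,b)$ with $a\to\infty$ and $b/a\to k>0$ we
have
\[\limsup\frac1a\ln\chi(M^s_{a,b}(K(m)))\leq(k+1)(\ln m+1)+\min(1,k)-(k-1)\ln k.\]
\end{cor}
\begin{proof}
From $x!\geq(x/e)^x$ we get $b^aa^b/(a!\,b!)\leq e^{a+b}(b/a)^{a-b}$. Now take
logarithms in Corollary \ref{final} and divide by $a$.
\end{proof}

\begin{rem}\leavevmode
\begin{itemize}
\item The corresponding estimate in \cite{wei2} has $(k+1)\ln2$ in place of
$\min(1,k)$. As $\min(1,k)\leq(k+1)/2<(k+1)\ln2$, Corollary \ref{growth} is
strictly stronger for every $k$.
\item For $a=1$ the moduli space is the Grassmannian of $b$-dimensional quotients
of $\mathbb C^m$, and Theorem \ref{bound} is an equality.
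\end{itemize}
\end{rem}

\end{document}
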